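# Every Finite Lattice Is the Lattice of Equitable Partitions of a Regular Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equitable partitions of a graph form a lattice, which also describes the lumpings of a Markov chain and the synchrony patterns of a network of differential equations. We solve the representation problem for these lattices. Every finite lattice $L$ is isomorphic to the lattice of *all* equitable partitions of: (a) a connected simple regular graph; (b) a strongly connected digraph of constant out-degree five; and (c) a connected simple graph of maximum degree at most three with $O(|L|^4)$ vertices. This contrasts with the recent negative solution of the corresponding problem for congruences of finite algebras. As an application, we show that the lattices of ordinary and of exact lumpings of a Markov chain can be prescribed independently.

## I. Introduction

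A partition of the vertices of a graph is *equitable* if vertices in the same block have equally many neighbours in each block [1]. The notion arises wherever a system is replaced by an exact quotient. For Markov chains it is lumpability [2], [3], or probabilistic bisimulation [4]. For networks of coupled differential equations it characterizes the patterns of synchrony that the wiring forces [5].

Ordered by refinement, the equitable partitions form a lattice [6]. There are algorithms for computing this lattice [7]–[9], and structural results for particular classes of networks [10]–[12]. To our knowledge, it has not been determined which finite lattices occur.

The same question for deterministic systems is the *finite lattice representation problem*. It asks whether every finite lattice is the congruence lattice of a finite algebra or, equivalently, of a finite deterministic automaton. It goes back to Grätzer and Schmidt [13], and Pálfy and Pudlák [14] reduced it to a question on finite groups. Two recent preprints show that the answer is negative [15] and that representability is undecidable [16]. Thus, when the edges leaving a state have distinct labels, some lattices cannot occur.

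In this paper we show that every restriction disappears when the labels are removed. All finite lattices occur, even for simple regular graphs. For directed graphs, out-degree five is enough. If regularity is dropped, a graph of maximum degree three can be constructed in polynomial time.

The reason is best expressed with couplings. Two states may be merged when their outgoing edges can be paired so that paired edges have related targets. In an automaton the labels fix the pairing. In a graph, each partition may use its own. We build systems with one coordinate for each nonzero element of a lattice, in which the correlation between two coordinates is controlled by their join. Each of the two can then be observed without the other, while observing both forces one to observe the join. Most of the work consists in excluding every other partition.

*Further Related Work.* Pudlák and Tůma [17] proved that every finite lattice embeds in a finite partition lattice. That theorem does not provide a structure whose invariant partitions are exactly the embedded ones, and we do not use it. Our decomposition of functions into strata follows the analysis of variance for orthogonal designs [18].

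Isaev et al. [19] show that random regular graphs of sufficiently large degree typically have only the two trivial equitable partitions. Section IV proves a relative statement of this kind, in which a prescribed family of partitions survives. Section VI uses the gadget of Cai, Fürer and Immerman [20], which Grohe [21] used to simulate logical gates, and removes colours with pendant paths in the manner of Frucht [22].

*Synopsis.* Section II fixes notation. Section III represents a lattice by a weighted graph, and Section IV removes the weights. Sections V and VI give the two constructions of bounded degree. Section VII discusses networks, Markov chains and differential equations. Proofs are collected in the Appendix.

## II. Preliminaries

*Notation.* All sets of states are finite, and lattices are nonempty. For a matrix $A\in\mathbb R^{X\times X}$ and $S\subseteq X$, let $A(x,S)=\sum_{y\in S}A(x,y)$. A digraph may have loops and parallel edges. We identify it with the matrix whose entry $A(x,y)$ counts the edges from $x$ to $y$. A *simple graph* is undirected and has neither loops nor parallel edges. We identify partitions with equivalence relations.

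*Equitable partitions.* For an equivalence $R$ on $X$, let $U_R\subseteq\mathbb R^X$ be the space of functions that are constant on its classes. This space determines $R$, contains the constants, and is closed under pointwise products.

**Definition 1.** An equivalence $R$ is *equitable* for $A$ if $A(x,H)=A(y,H)$ for all $(x,y)\in R$ and $H\in X/R$. Equivalently, $AU_R\subseteq U_R$. The equitable equivalences, ordered by inclusion, form the poset $\mathrm{Eq}(A)$.

The identity is equitable, and $U_{R\vee R'}=U_R\cap U_{R'}$. Hence $\mathrm{Eq}(A)$ is a lattice whose join is the usual join of equivalences.

*Couplings.* For a digraph, Definition 1 says that whenever $(x,y)\in R$, some bijection between the edges leaving $x$ and those leaving $y$ pairs edges with $R$-related targets. This is the coupling description of probabilistic bisimulation [23]. The bijection may depend on $R$, so intersections of equitable equivalences need not be equitable (cf. [6]).

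**Example 1.** Let the states be the triples $x=(x_a,x_b,x_c)\in\{-1,1\}^3$, with an edge
$$x\longrightarrow(\sigma,\ \sigma x_c,\ x_c)$$
for each $\sigma=\pm1$. The relation $x_a=y_a$ is equitable: pair $\sigma$ with $\sigma$. So is the relation $x_b=y_b$: pair $\sigma$ with $\sigma x_cy_c$. Their intersection is not equitable, because the product of the first two coordinates of a successor reveals $x_c$.

*Closed sets.* Fix a finite lattice $L$. The one-element lattice is represented by a single vertex, so assume $|L|\ge2$. Let $K$ be the order dual of $L$. From now on, the symbols $\le,\vee,0,1$, when applied to lattice elements, refer to $K$. Put
$$E=K\setminus\{0\},\qquad {\downarrow}c=\{a\in E\mid a\le c\}.$$
The sets ${\downarrow}c$ with $c\in K$ are called *closed*. A nonempty join-closed subset of $E$ has a largest element. Therefore $C\subseteq E$ is closed if and only if
$$a,b\in C,\quad c\in E,\quad c\le a\vee b\quad\Longrightarrow\quad c\in C. \tag{1}$$

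Most of our state spaces consist of tuples $(x_a)_{a\in E}$. For $C\subseteq E$, let $R_C$ relate the tuples that agree on $C$. For each $a$, there will always be two states that differ only at $a$. Then $R_C\subseteq R_{C'}$ if and only if $C'\subseteq C$. Consequently, the relations $R_{\downarrow c}$ form a lattice isomorphic to $L$.

## III. From Lattices to Weighted Graphs

We first observe that several matrices can be combined into one.

**Lemma 1.** *Let $M_1,\dots,M_r$ be integer matrices on $X$, and let $J$ be the all-ones matrix. For every sufficiently large integer $W$ and every real $\lambda$,*
$$\mathrm{Eq}\Big(\lambda J+\sum_{i=1}^rW^iM_i\Big)=\bigcap_{i=1}^r\mathrm{Eq}(M_i).$$

Let $\Omega=(\{-1,1\}^2)^E$. Each coordinate $x_a$ consists of two bits $x_{a,1},x_{a,2}$. The second bit is only a convenience for Section IV. For $S\subseteq E\times\{1,2\}$, define the *character* $\chi_S$ and its *level* by
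$$\chi_S(x)=\prod_{(a,j)\in S}x_{a,j},\qquad \mathrm{lev}(S)=\bigvee_{(a,j)\in S}a .$$
The characters form an orthogonal basis of $\mathbb R^\Omega$. We apply Lemma 1 to the matrices
$$M_{S,T}=\chi_S\chi_T^{\top}+\chi_T\chi_S^{\top},\qquad \mathrm{lev}(S)=\mathrm{lev}(T). \tag{2}$$

**Theorem 1.** *There is a symmetric matrix $B$ on $\Omega$, with positive integer entries and constant row sums, such that $\mathrm{Eq}(B)=\{R_{\downarrow c}\mid c\in K\}$.*

**Example 2.** Let $K$ consist of $0$, $1$ and three atoms $a,b,c$. An invariant space $U_R$ that contains $x_{a,1}$ and $x_{b,1}$ contains their product, which has level $1$. By (2), it contains every character of level $1$, and these separate all states. Hence the meet of $R_{\{a\}}$ and $R_{\{b\}}$ in $\mathrm{Eq}(B)$ is the identity, as the lattice requires.

## IV. Simple Regular Graphs

We can now state the main result.

**Theorem 2.** *Every finite lattice is isomorphic to $\mathrm{Eq}(G)$ for a finite connected simple regular graph $G$.*

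**Remark 1.** Weights and colours are usually removed by attaching gadgets that every partition must respect. This method is not available for regular graphs. Their largest equitable partition has one block. If it is the join of two smaller ones, then no nontrivial colouring is respected by both.

We use a random construction instead. A single edge represents the two-element lattice, so let $|L|\ge3$. Take $B$ from Theorem 1, and let $m=|\Omega|\ge16$. Fix an integer $Q$ larger than every entry of $B$. Identify $\Omega$ with $\mathbb Z_m$, and fix a tournament on it that contains all arcs $x\to x+1$ and $x\to x+2$.

Replace each $x\in\Omega$ by a *cloud*
$$V_x=\{x\}\times\mathbb Z_Q^{\Omega}\times\{1,\dots,2t\}$$
of size $N=2tQ^m$, where $t$ is large. Let $V$ be the union of the clouds. For $y\in\Omega$, a *$y$-line* is a set of $Q$ vertices of one cloud that differ only in the $\mathbb Z_Q$-entry indexed by $y$. Two distinct vertices lie on a common $y$-line for at most one $y$.

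The edges are chosen in three steps.

1. On $V_x$, place a fixed simple regular graph of degree $NB(x,x)/Q$. This number is even and less than $N$, so a circulant graph will do.

2. For each arc $x\to y$ and each $y$-line $(p_i)_{i\in\mathbb Z_Q}$ of $V_x$, choose an ordered partition $(Y_i)_{i\in\mathbb Z_Q}$ of $V_y$ into equal parts. These choices are uniform and independent. Join $p_i$ to all of $Y_{i+1}\cup\dots\cup Y_{i+B(x,y)}$. Call the resulting adjacency matrix $A_0$.

3. Let $x_1,\dots,x_4$ be the four elements of one class of $R_{E\setminus\{1\}}$. Let $z_i\in V_{x_i}$ be vertices fixed in advance. With $u=\mathbf 1_{z_1}-\mathbf 1_{z_2}$ and $v=\mathbf 1_{z_3}-\mathbf 1_{z_4}$, put
$$A=A_0+uv^\top+vu^\top .$$

In Step 2, each vertex of $V_y$ receives $B(x,y)$ neighbours on each of the $N/Q$ lines. Therefore
$$A_0(p,V_y)=\frac NQ\,B(x,y)\qquad\text{for all }x,y\in\Omega,\ p\in V_x. \tag{3}$$

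By (3), the equitable partitions of $B$ lift to $A_0$. The identity on $V$ is one more, so the lattice would have an element too many. Step 3 corrects this by destroying the partition into clouds. For an equivalence $R$ on $\Omega$, let $\widehat R$ be its preimage on $V$.

**Lemma 2.** *$\widehat R$ is equitable for $A$ if and only if $R=R_{\downarrow c}$ for some $c\ne1$.*

Call an equivalence on $V$ *stray* if it is not the identity and splits some cloud.

**Proposition 1.** *The probability that some stray equivalence is equitable for $A$ tends to $0$ as $t\to\infty$.*

The matrix $A$ has entries in $\{0,1\}$ with probability bounded away from zero. Theorem 2 follows from these three facts.

## V. Digraphs of Out-Degree Five

The degree in Theorem 2 depends on $L$. For digraphs it need not.

**Theorem 3.** *Every finite lattice is isomorphic to $\mathrm{Eq}(G)$ for a finite strongly connected digraph $G$ in which every vertex has out-degree five.*

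We enforce each instance of (1) as in Example 1. All instances must share one sign $\sigma$, so at most one may be active at a time. We arrange this with a counter that each coordinate stores only part of the time.

A *rule* is a triple $(a,b,c)\in E^3$ with $c\le a\vee b$ and $c\notin\{a,b\}$, where $a=b$ is allowed. Choose an odd prime $q$ larger than twice the number of rules. Give each rule its own *index* in $\mathbb Z_q$, and call the other residues *neutral*. Choose distinct primes $p_e>q$ for $e\in E$.

Coordinate $e$ holds either an *idle* value in $\mathbb Z_{p_e}$ or an *armed* value $[j]$ with $j\in\mathbb Z_q$. The states are the tuples whose armed coordinates all hold the same value $[j]$. If there is an armed coordinate, $j$ is the *counter* of the state. Two maps act on states, coordinate by coordinate:

| value | idle $0$ | idle $i\neq0$ | armed $[j]$ |
|---|---|---|---|
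| $\alpha$ | $1$ | $i+1$ | $[j+1]$ |
| $\beta$ | $[0]$ | $i$ | $j$ |

In the last entry, $j\in\{0,\dots,q-1\}$ is read as an idle value.

For $\sigma=\pm1$, the state $\beta_\sigma x$ equals $\beta x$, except when the counter of $x$ is the index of a rule $(a,b,c)$. In that case, let $s(x)=-1$ if $x_c$ is the idle value $1$, and $s(x)=1$ otherwise. We modify $\beta x$ as follows.

- If $a=b$ and $x_a$ is armed, coordinate $a$ receives the idle value $s(x)$.
- If $a\ne b$, coordinate $a$ receives the idle value $\sigma$ provided $x_a$ is armed, and coordinate $b$ receives the idle value $\sigma s(x)$ provided $x_b$ is armed.

The digraph $G$ has three edges from $x$ to $\alpha x$, one to $\beta_{1}x$, and one to $\beta_{-1}x$. Theorem 3 follows from the next two lemmas.

**Lemma 3.** *$G$ is strongly connected, and every equitable equivalence of $G$ is $R_C$ for some $C\subseteq E$.*

**Lemma 4.** *$R_C$ is equitable for $G$ if and only if $C$ is closed.*

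## VI. Graphs of Polynomial Size

The preceding graphs are at least exponentially large in $|L|$. Without regularity, the instances of (1) can be enforced in separate parts of the graph.

**Theorem 4.** *From a finite lattice $L$, one can construct in polynomial time a connected simple graph $G$ of maximum degree at most three, with $O(|L|^4)$ vertices, such that $\mathrm{Eq}(G)\cong L$.*

Again let $|L|\ge3$. We first describe disjoint sets, called *sorts*, and surjective maps between them.

- For each unordered pair of distinct $a,b\in E$, take the sort
$$F_{ab}=\{s\in\{-1,1\}^3\mid s_1s_2s_3=1\}.$$
Project it onto three new copies of $\{-1,1\}$, its *ports*. These have *types* $a$, $b$ and $a\vee b$.
- For each $e\in E$, take a ring of copies of $\{-1,1\}$ of type $e$, each mapped identically to the next. The ring has as many copies as there are ports of type $e$, but at least three. Map each port identically to its own copy in the ring of its type.

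Each sort is incident with at least two maps, and two sorts are linked by at most one. Number the maps $g_1,\dots,g_\nu$, where $\nu=O(|L|^2)$.

The vertices of $G$ include the elements of the sorts. For each $\ell$ and each $y$ in the domain of $g_\ell$, add a vertex $w_{\ell,y}$ adjacent to $y$ and to $g_\ell(y)$. Attach to $w_{\ell,y}$ a pendant path of $\ell$ further vertices.

## VII. Applications

### A. Synchrony in coupled cell networks

The patterns of synchrony preserved by all admissible vector fields of a network are its balanced equivalence relations [5, Theorem 4.3]. With one type of cell and one type of arrow, these are the equitable equivalences of the matrix that counts the inputs of each cell. By Theorem 3, every finite lattice is the synchrony lattice of a network of identical cells with five interchangeable inputs each. If instead each cell has exactly one input of each type, the network is a unary algebra, and [15] excludes some lattices.

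### B. Markov chains and linear differential equations

The ordinary lumpings of a transition matrix $P$ form $\mathrm{Eq}(P)$, and its exact lumpings form $\mathrm{Eq}(P^\top)$ [3]. For the random walk on the graph of Theorem 2, both lattices are isomorphic to $L$. In general they are unrelated.

**Theorem 5.** *Let $L_1,L_2$ be finite lattices with at least two elements each. There is a doubly stochastic matrix $P$ with positive rational entries such that $\mathrm{Eq}(P)\cong L_1$ and $\mathrm{Eq}(P^\top)\cong L_2$.*

The backward differential equivalences [24] of the system $\dot v=Pv$ are, by definition, the elements of $\mathrm{Eq}(P)$. Its forward differential equivalences are the backward ones of $\dot v=P^\top v$ [25, Theorem 4]. Hence these two lattices can also be prescribed independently.

## VIII. Conclusions and Future Work

We have shown that lattices of equitable partitions satisfy no condition beyond finiteness, even for simple regular graphs. We do not know whether undirected regular graphs of one fixed degree suffice, or whether the graph in Theorem 2 can have polynomial size. A strongly connected digraph of out-degree one is a cycle and has a distributive lattice. The least out-degree for which Theorem 3 holds therefore lies between two and five.

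## Appendix: Proofs

**Proof of Lemma 1.** The matrix $J$ contributes equally to all rows, so it can be ignored. For $x,y\in X$ and $H\subseteq X$, put $d_i=M_i(x,H)-M_i(y,H)$. Take $W$ larger than all the numbers $|d_i|$ that arise in this way. If $\sum_iW^id_i=0$, then the first nonzero $d_i$ would be divisible by $W$. Hence the sum vanishes exactly when all $d_i$ do. ∎

**Proof of Theorem 1.** The matrices (2) are symmetric and have integer entries. Only the empty set has level $0$. So $M_{S,T}$ has zero row sums unless $S=T=\emptyset$, in which case it equals $2J$. By Lemma 1, with $\lambda$ a large integer, it suffices to determine the spaces $U_R$ invariant under all the matrices (2).

The space $U_{R_{\downarrow c}}$ is spanned by the characters of level at most $c$. It is invariant by orthogonality.

Conversely, let $U=U_R$ be invariant. Since $M_{S,S}f=2\langle\chi_S,f\rangle\chi_S$, the space $U$ is spanned by the characters it contains. For distinct $S,T$ of equal level, $M_{S,T}\chi_S=|\Omega|\chi_T$. So $U$ contains either all or none of the characters of each level.

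Let $D=\{i\in E\times\{1,2\}\mid\chi_{\{i\}}\in U\}$. Suppose that $\chi_S\in U$ has level $c\ne0$, and put $i_0=(c,1)$. Then $\chi_{\{i_0\}}\in U$, and $\chi_{\{i_0,i\}}\in U$ for every other $i\in{\downarrow}c\times\{1,2\}$. Multiplying these two characters gives $\chi_{\{i\}}\in U$. Thus, for every $S$,
$$\chi_S\in U\quad\Longrightarrow\quad S\subseteq{\downarrow}\mathrm{lev}(S)\times\{1,2\}\subseteq D. \tag{4}$$
Closure under products gives $\chi_S\in U$ for every $S\subseteq D$. Applying (4) with $S=D$ yields $D={\downarrow}d\times\{1,2\}$, where $d=\mathrm{lev}(D)$. Hence $U$ is spanned by the $\chi_S$ with $S\subseteq D$, and $R=R_{\downarrow d}$. ∎

**Proof of Lemma 2.** Let $H$ be a class of $R$, and let $\widehat H$ be the union of its clouds. By (3),
$$A(p,\widehat H)=\frac NQ\,B(x,H) \tag{5}$$
for all $p\in V_x\setminus\{z_1,\dots,z_4\}$. So if $\widehat R$ is equitable for $A$, then $R$ is equitable for $B$, and $R=R_{\downarrow c}$ for some $c$.

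If $c\ne1$, then $x_1,\dots,x_4$ lie in one class of $R_{\downarrow c}$. Hence $u$ and $v$ are orthogonal to the indicator of every $\widehat H$. Then (5) holds for all $p\in V_x$, and $\widehat R$ is equitable.

If $c=1$, the classes of $\widehat R$ are the clouds. We have $A(z_1,V_{x_3})=A(p,V_{x_3})+1$ for every other $p\in V_{x_1}$. So $\widehat R$ is not equitable. ∎

The proof of Proposition 1 uses two standard estimates.

**Lemma 5.** *Let $\rho\in\{1/Q,\dots,(Q-1)/Q\}$. Let $Y$ be a uniformly random subset of size $\rho N$ of an $N$-element set.*

*(i) If $S$ is a nonempty proper subset, then $|Y\cap S|$ takes each value with probability at most $1-1/(2Q)$.*

*(ii) Let $S_1,\dots,S_k$ partition the set into parts of size at least $\varepsilon N$. Then $(|Y\cap S_i|)_{i\le k}$ takes each value with probability $O(N^{-(k-1)/2})$. The implied constant depends only on $Q,k,\varepsilon$.*

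*Proof.* (i) Choose $s\in S$ and $s'\notin S$. The set $Y$ contains exactly one of them with probability at least $2\rho(1-\rho)\ge1/Q$. On this event, exchanging $s$ and $s'$ is a measure-preserving involution that changes $|Y\cap S|$. So any given value is missed on at least half of the event.

(ii) Let $b(n,j)=\binom nj\rho^j(1-\rho)^{n-j}$. A vector $(j_i)$ with sum $\rho N$ has probability
$$\frac{\prod_i\binom{|S_i|}{j_i}}{\binom N{\rho N}}=\frac{\prod_i b(|S_i|,j_i)}{b(N,\rho N)} .$$
By Stirling's formula, each factor of the last numerator is $O(N^{-1/2})$, and the denominator is $\Theta(N^{-1/2})$. ∎

**Proof of Proposition 1.** Let $n=mN=|V|$, $\kappa=48mQ+3$ and $\eta=1/(2\kappa)$. Write $h$ for the binary entropy function. Choose $\delta\in(0,1/3)$ so small that
$$2^{(m+1)h(\delta)}\Big(1-\frac1{2Q}\Big)^{1/(2Q)}<1. \tag{6}$$
The numbers $m,Q,\kappa,\eta,\delta$ do not depend on $t$. For an equivalence $R$ on $V$, let $\mu_x$ be the largest fraction of $V_x$ contained in one class.

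We begin with a basic bound. Fix an arc $x\to y$, a set $S\subseteq V$ and a nonempty set $T\subseteq V_x$. Let $\mathcal E(S,T)$ be the event that $A(p,S)$ is the same for all $p\in T$. Choose at least $|T|/Q$ vertices of $T$ on distinct $y$-lines, and condition on the choices made for all other arcs. For each chosen $p$, the number $A(p,S)$ is a constant plus $|Y_p\cap S|$, where $Y_p$ is the neighbourhood of $p$ in $V_y$ under $A_0$. The sets $Y_p$ are independent and uniform of size $NB(x,y)/Q$. Therefore
$$\Pr[\mathcal E(S,T)]\le\gamma^{|T|/Q-1}, \tag{7}$$
where $\gamma$ is the largest probability of a value of $|Y_p\cap S|$.

*Claim 1. With probability tending to $1$, every equitable $R$ satisfies $\mu_x\ge\eta\Rightarrow\mu_y\ge1-\delta$ for all arcs $x\to y$.*

Suppose that $\mu_x\ge\eta$ and $\mu_y<1-\delta$. There is a union $S$ of classes with
$$\delta N\le|S\cap V_y|\le(1-\delta)N .$$
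Indeed, if $\mu_y\ge\delta$, a single class will do. Otherwise, add classes until the size first reaches $\delta N$, at which point it is below $2\delta N$.

Let $T\subseteq V_x$ consist of at least $\eta N$ vertices of one class. Since $R$ is equitable, $\mathcal E(S,T)$ occurs. There are at most $m^24^n$ choices of $(x,y,S,T)$. By (7) and Lemma 5(ii), each event has probability at most $\big(O(N^{-1/2})\big)^{\eta N/Q-1}$. The sum tends to $0$.

*Claim 2. With probability tending to $1$, no stray equitable $R$ has $\mu_x\ge1-\delta$ for all $x$.*

Suppose there is one. Let $S$ be a class that meets some cloud $V_y$ in a nonempty proper subset. Let $T$ be the largest intersection of a class with $V_{y-1}$. Then $\mathcal E(S,T)$ occurs, and $|T|\ge N/2$.

The set $T$ and each of the $m$ sets $S\cap V_x$ have at most $\delta N$ or at least $(1-\delta)N$ elements. A cloud has at most $2^{1+h(\delta)N}$ such subsets. By (7) and Lemma 5(i), the total probability is at most
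$$m\,2^{(m+1)(1+h(\delta)N)}\Big(1-\frac1{2Q}\Big)^{N/(2Q)-1}.$$
This tends to $0$ by (6).

*Claim 3. With probability tending to $1$, no equitable $R$ other than the identity has $\mu_x<\eta$ for all $x$.*

Fix an equivalence $R$ with all $\mu_x<\eta$ and with $s=n-|V/R|\ge1$. It contains at least $s/2$ disjoint pairs $(p,p')$ of distinct vertices.

Consider one such pair, with $p\in V_x$. For at least one $y\in\{x+1,x+2\}$, the vertex $p'$ lies neither in $V_y$ nor on the $y$-line of $p$. There are $2m$ such arcs, so one arc $x\to y$ has this property for at least $s/(4m)$ pairs. Each of these pairs meets at most two $y$-lines of $V_x$, and each line meets at most $Q$ pairs. Greedily select at least $s/(8mQ)$ pairs, no two of which meet a common $y$-line of $V_x$.

Group the classes of $R$ into $\kappa$ unions $S_1,\dots,S_\kappa$, each with at least $\eta N$ vertices in $V_y$. To do so, fill the first $\kappa-1$ unions to between $\eta N$ and $2\eta N$ vertices of $V_y$. At least $N/\kappa$ vertices remain for the last.

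Now condition on all random choices except those for the $y$-lines through the first members $p$ of the selected pairs. No selected $p'$ lies on one of these lines or in $V_y$. So the rows of all the vertices $p'$ are determined. For each selected pair, the equalities $A(p,S_i)=A(p',S_i)$ prescribe the vector $(|Y_p\cap S_i|)_{i\le\kappa}$. By Lemma 5(ii), they hold with probability $O(N^{-24mQ-1})$, which is at most $N^{-24mQ}$ for large $N$. These events are conditionally independent.

Hence $R$ is equitable with probability at most $N^{-3s}$. An equivalence with $n-s$ classes is generated by $s$ pairs, so there are at most $n^{2s}$ of them. The total probability is at most $\sum_{s\ge1}(m^2/N)^s$, which tends to $0$.

Finally, suppose that the conclusions of all three claims hold, and let $R$ be stray and equitable. By Claim 3, $\mu_x\ge\eta$ for some $x$. Since $1-\delta\ge\eta$, Claim 1 applies repeatedly along the cycle $x\to x+1\to\dots\to x$. It gives $\mu_y\ge1-\delta$ for all $y$, which contradicts Claim 2. ∎

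**Proof of Theorem 2.** The matrix $A$ is symmetric and has zero diagonal. Its row sums are constant and positive by (3), because $u$ and $v$ have sum zero.

Its entries lie in $\{0,1\}$ when $z_1z_4$ and $z_2z_3$ are edges of $A_0$, while $z_1z_3$ and $z_2z_4$ are not. These conditions concern four different pairs of clouds. They are therefore independent, and each has probability at least $1/Q$.

For large $t$, the probability in Proposition 1 is less than $Q^{-4}$. So some outcome is a simple regular graph $G$ with no stray equitable equivalence. By Lemma 2,
$$\mathrm{Eq}(G)=\{\mathrm{id}_V\}\cup\{\widehat{R_{\downarrow c}}\mid c\ne1\}\cong L .$$

Suppose $G$ were disconnected. Taking one component as a class and all other vertices as singletons would give a stray equitable equivalence. Hence $G$ is connected. ∎

**Proof of Lemma 3.** A class receives at least three edges from $x$ exactly when it contains $\alpha x$. So $R$ is equitable if and only if, for every $(x,y)\in R$,
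$$(\alpha x,\alpha y)\in R,\ \text{ and there is }\tau=\pm1\text{ with }(\beta_\sigma x,\beta_{\tau\sigma}y)\in R\text{ for both }\sigma. \tag{8}$$
In particular, $(\beta x,\beta y)\in R$ if neither $x$ nor $y$ has the index of a rule as its counter.

Let $R$ be equitable, and write $\sim$ for $R$. Let $T=\prod_e\mathbb Z_{p_e}$ be the set of states with no armed coordinate. It is a cyclic group, on which $\alpha$ acts by adding a generator. Let $D$ be the set of coordinates at which some related pair differs, and fix $a\in D$.

*Step 1: two related states of $T$ differ at $a$.* Let $x\sim y$ with $x_a\ne y_a$. By the Chinese remainder theorem, choose $k\ge0$ such that $\alpha^kx$ and $\alpha^ky$ have the following properties:

- their counters, where defined, are neutral;
- none of their coordinates is the idle value $0$;
- if exactly one is armed at $a$, its counter differs from the idle value of the other at $a$.

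The first condition excludes fewer than $q$ residues modulo $q$. Once that residue is fixed, the others exclude at most two residues modulo each $p_e$. Then $\beta\alpha^kx\sim\beta\alpha^ky$. Both states lie in $T$, and they differ at $a$.

*Step 2: all states of $T$ that differ only at $a$ are related.* By Step 1, $z\sim z+d$ for some $z,d\in T$ with $d_a\ne0$. Applying powers of $\alpha$, we get $z\sim z+d$ for every $z\in T$. By transitivity, $z\sim z+kd$ for all $k$. Since the primes are distinct, some multiple of $d$ is the unit vector at $a$.

*Step 3: every state $x$ is related to the state $x'$ obtained by setting coordinate $a$ to the idle value $0$.* Define $z\in T$ by $z_e=0$ if $x_e$ is armed, and $z_e=1$ otherwise. Then $x=\alpha^k\beta z$ whenever $k\equiv x_e-1\pmod{p_e}$ for all idle coordinates $e$, and $k$ is congruent modulo $q$ to the counter of $x$, if there is one.

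Suppose $x_a$ is armed. We may also require $k\equiv-1\pmod{p_a}$. Obtain $z'$ from $z$ by setting coordinate $a$ to $1$. By Step 2 and (8), $x=\alpha^k\beta z\sim\alpha^k\beta z'=x'$.

Suppose $x_a$ is idle. Obtain $z'$ from $z$ by setting coordinate $a$ to $2$. The same argument relates $x$ to the state in which $x_a$ is increased by one. Iterating gives $x\sim x'$.

By Step 3, applied to each $a\in D$ in turn, any two states that agree outside $D$ are related. The converse holds by the definition of $D$. Hence $R=R_{E\setminus D}$.

The choice of $k$ in Step 1 also shows that every state reaches $T$. The map $\alpha$ is a single cycle on $T$, and the formula $x=\alpha^k\beta z$ shows that every state is reached from $T$. So $G$ is strongly connected. ∎

**Proof of Lemma 4.** Let $C$ be closed, and let $x$ and $y$ agree on $C$. The maps $\alpha$ and $\beta$ act coordinatewise, so they preserve agreement on $C$. If no coordinate in $C$ is armed, then (8) holds with $\tau=1$. Otherwise $x$ and $y$ have the same counter. If it is neutral, take $\tau=1$ again. If it is the index of $(a,b,c)$, there are three cases.

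- If $b\notin C$, the function $s$ does not affect the coordinates in $C$. Take $\tau=1$.
- If $a,b\in C$, then $c\in C$ by (1), so $s(x)=s(y)$. Take $\tau=1$.
- If $b\in C$ and $a\notin C$, take $\tau=s(x)s(y)$.

Thus $R_C$ is equitable.

Now suppose $C$ is not closed. By (1), there is a rule $(a,b,c)$ with $a,b\in C$ and $c\notin C$. Let $x$ be armed at $a$ and $b$ with the index of this rule, and let all its other coordinates be $1$. Obtain $y$ by setting coordinate $c$ to $2$. Then $(x,y)\in R_C$, while $s(x)=-1$ and $s(y)=1$.

If $a=b$, coordinate $a$ is $-1$ in both states $\beta_\sigma x$ and is $1$ in both states $\beta_\sigma y$. If $a\ne b$, coordinates $a$ and $b$ have opposite signs in both states $\beta_\sigma x$ and equal signs in both states $\beta_\sigma y$. In either case (8) fails. ∎

**Proof of Theorem 3.** If $|L|=1$, take one vertex with five loops. Otherwise, Lemmas 3 and 4 give $\mathrm{Eq}(G)=\{R_{\downarrow c}\mid c\in K\}\cong L$. ∎

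**Proof of Theorem 4.** The bounds on degree, size and running time follow from the construction. The subgraph formed by $F_{ab}$, its ports and the vertices between them is connected. It links both signs of the rings of $a$, $b$ and $a\vee b$. Hence $G$ is connected.

Let $\sim$ be equitable, and call a union of classes *saturated*. The set of vertices of degree one is saturated. Deleting a saturated set leaves an equitable partition of the remaining graph. So, when leaves are deleted in rounds, the set deleted in each round is saturated.

This process deletes exactly the pendant paths. The set $W_\ell=\{w_{\ell,y}\}_y$ consists of the surviving vertices with a neighbour deleted in round $\ell$. Neighbourhoods of saturated sets are saturated. Hence $W_\ell$ is saturated, and so is each layer of the paths attached to it. Each sort is the intersection of the neighbourhoods of the sets $W_\ell$ of its incident maps, so it is saturated too.

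The domain of $g_\ell$, the set $W_\ell$ and the successive layers are joined by perfect matchings. So the partition of the domain is copied to all of them. Thus $\sim$ is determined by its restrictions to the sorts. Conversely, partitions of the sorts extend in this way to an equitable partition if and only if every map $g$ satisfies:

1. $y\sim y'$ implies $g(y)\sim g(y')$;
2. $z\sim z'$ implies $|g^{-1}(z)\cap H|=|g^{-1}(z')\cap H|$ for every class $H$ of the domain.

For the identity maps, these conditions say that the two-element sorts of one type are either all split or all merged. Let $C\subseteq E$ be the set of split types.

For $F_{ab}$, they say that a projection to a split port is constant on every class, and a projection to a merged port is balanced on every class. Two distinct elements of $F_{ab}$ agree in exactly one entry. This leaves the following possibilities.

| Split ports | Partition of $F_{ab}$ |
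|---|---|
| none | one class |
| one | the two fibres of that projection |
| two | impossible |
| three | singletons |

So the equitable partitions correspond bijectively to the sets $C$ that never contain exactly two of the three entries of $(a,b,a\vee b)$, for distinct $a,b\in E$.

Closed sets have this property. Conversely, the property makes $C$ closed under joins. Applied to the triples $(a,b,b)$ with $a<b$, it also makes $C$ downward closed in $E$. Hence $C$ is closed. By the table, one partition refines another exactly when its set of split types contains that of the other. Therefore $\mathrm{Eq}(G)\cong L$. ∎

**Proof of Theorem 5.** Build $\Omega_1,\Omega_2$ from $L_1,L_2$ as in Section III, and let $X=\Omega_1\times\Omega_2$. The characters of $X$ are the products of a character of each factor. Call a nonconstant character *low of type $i$* if it depends only on $\Omega_i$ and its level there is not $1$. Call the other nonconstant characters *high*.

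Let $\mathcal M$ consist of the matrices $\psi\chi^\top$ for which one of the following holds:

1. $\chi$ and $\psi$ are both high, or both low with the same type and level;
2. $\chi$ is low of type $2$ and $\psi$ is high;
3. $\chi$ is high and $\psi$ is low of type $1$.

The matrix $\psi\chi^\top$ sends $\chi$ to $|X|\psi$ and annihilates every other character.

Let $U_R$ be invariant under $\mathcal M$. It is spanned by characters, because it contains the constants and $\chi\chi^\top\in\mathcal M$ for every nonconstant $\chi$.

Suppose $U_R$ contains a high character, or a low character of type $2$. Then it contains all high characters. Every low character $\chi$ is the product of the high characters $\xi$ and $\xi\chi$, where $\xi$ is a single bit of level $1$. Hence $R$ is the identity.

Otherwise, all nonconstant characters in $U_R$ are low of type $1$. The argument leading to (4) shows that $U_R$ is the space of functions of the coordinates ${\downarrow}c$ of $\Omega_1$, for some $c\ne1$. Conversely, each such space is invariant under $\mathcal M$. Together with the identity, these equivalences form a lattice isomorphic to $L_1$.

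Transposing $\mathcal M$ exchanges the roles of the two types. So the transposed family yields $L_2$.

Apply Lemma 1 with $W$ large enough for both families, and with an integer $\lambda$ large enough to make all entries positive. Every matrix in $\mathcal M$ has zero row and column sums. Dividing by $\lambda|X|$ gives the required matrix $P$. ∎
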